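# Class B Cosmologies, Action Principles, and Path Integrals, or Measure for Measure

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In this article we construct a path integral for cosmological models whose field equations do not follow from the symmetry-reduced Hilbert action. These are the vacuum Bianchi models of class B. We also determine exactly which of them admit an action algebraic in the geometrical variables.

Our starting point is a paper of Ryan and Hojman$^{1}$, who wrote the Bianchi type I model in terms of constants of motion and found that its BRST path integral is a delta function. They left two problems open. One was to find a kernel, in the spirit of Bargmann$^{2}$, that carries the resulting frozen wave function into an evolving state in a Hilbert space. The other was to define a path integral at all for systems such as the class B models, where they thought a consistent theory might be impossible.

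The failure of the reduced action in class B was analyzed by MacCallum and Taub and by Sneddon$^{3}$. It can be repaired for the subfamily $n^a{}_a=0$. In general the corrected principles, reviewed by Ryan and Waller$^{4}$, need non-potential forces or supplementary equations. Hojman, Núñez and Ryan$^{5}$ quantized type V with a non-standard Hamiltonian, but the general recipe for such Hamiltonians$^{1,6}$ requires the complete classical solution. Recently Tadros, Kolář and Svítek$^{7}$ treated the minisuperspaces that obey the principle of symmetric criticality, and remarked that these seem to be the only ones with a well-defined canonical quantization. The general class B models are not among them.

The closest classical work is that of Terzis and Christodoulakis$^{8}$, who solved types III, IV and VII$_h$ by means of the sixth Painlevé equation. That equation is Hamiltonian$^{9}$, so a local Hamiltonian form is implicit in their results. Its quantization has been studied for its own sake$^{10}$, and related equations occur in the quantization of gravity with two Killing vectors$^{11}$. For the exceptional type VI$_{-1/9}$, Lappicy and Uggla$^{12}$ note that the usual Hamiltonian formulation fails, which leaves open whether a non-standard one exists.

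We will prove three things.

1) Every non-exceptional vacuum model of type IV, VI$_h$ or VII$_h$ follows from one elementary action on a global real phase space. Up to a constant factor and a total derivative, it is the only algebraic action.

2) The path integral of this action converges to a unitary propagator. The kernel that maps frozen wave functions to evolving ones is unitary, and is given by an explicit series that converges at all times after the singularity.

3) The exceptional VI$_{-1/9}$ model has no algebraic action. It does not even have an algebraic Liouville measure or a nonconstant algebraic constant of motion.

In Sec. 2 we find the action, and in Sec. 3 we quantize it. Uniqueness and the result on the exceptional model come from a single argument, given in Sec. 4. No property of the Painlevé transcendents is used.

## 2. Phase Space Variables for Class B Models

We use the standard orthonormal frame variables$^{12,13}$: the Hubble scalar $H$, the shear $\sigma_{ab}$, and the commutation functions $n_{ab}$ and $a_b=(a,0,0)$, with $a>0$ and $n_{1b}=0$. The constant
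$$1/h=(n_{22}n_{33}-n_{23}^2)/a^2$$
is negative for type VI$_h$ (type III is $h=-1$), positive for VII$_h$, and zero for IV.

Two of the momentum constraints are linear in $\sigma_{12},\sigma_{13}$, with determinant $a^2(9+1/h)$. These components therefore vanish unless $h=-1/9$. The models in which they do not vanish are the exceptional ones, which we postpone to Sec. 4.

Put $\sigma_+=-\frac12\sigma_{11}$, $n_+=\frac12(n_{22}+n_{33})$ and
$$\sigma=\tfrac12(\sigma_{22}-\sigma_{33})+i\sigma_{23},\qquad \nu=\tfrac12(n_{22}-n_{33})+in_{23}.$$
In a Fermi-propagated frame the vacuum equations are
$$\begin{aligned}
\dot H&=-3H^2+\tfrac23|\nu|^2+2a^2, & \dot a&=(2\sigma_+-H)a,\\
\dot\sigma_+&=-3H\sigma_+-\tfrac23|\nu|^2, & \dot n_+&=(2\sigma_+-H)n_++2\,{\rm Re}\,\bar\nu\sigma,\\
\dot\sigma&=-3H\sigma-2(n_++ia)\nu, & \dot\nu&=(2\sigma_+-H)\nu+2n_+\sigma,
\end{aligned}\tag{2.1}$$
with the constraints
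$$3(H^2-\sigma_+^2)=|\sigma|^2+|\nu|^2+3a^2,\qquad 3a\sigma_+={\rm Im}\,\bar\nu\sigma.\tag{2.2}$$
We orient time so that $H>0$, and then $H>|\sigma_+|$.

The general solution has three essential constants, one of which is the overall scale. An odd-dimensional space cannot be a phase space, so we divide out the scale by defining
$$c=\frac{H+\sigma_+}{a},\qquad v=\frac{\sigma}{a},\qquad \xi=-\frac{i\nu}{a},\qquad m=\frac{2n_+}{a}.$$
With a prime for $(2a)^{-1}d/dt$, Eqs. (2.1) give
$$c'=1-c^2,\quad v'=-cv+\Big(1-\frac{im}2\Big)\xi,\quad \xi'=-\frac{im}{2}v,\quad m'=2\,{\rm Im}\,\bar\xi v.\tag{2.3}$$
The second constraint says that $3\sigma_+/a=-{\rm Re}\,\bar\xi v$, and the first then becomes
$$|v-c\xi|^2=(c^2-1)(|\xi|^2+3).\tag{2.4}$$

Thus $c\ge1$. The boundary $c=1$, on which $v=\xi$ and $m$ is constant, consists of the homogeneous plane waves. They will reappear as final states. For every other solution we may write $c=\coth\tau$ with $\tau>0$, and the prime is then $d/d\tau$. This $\tau$ will be our internal time.

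Let $s=\sinh\tau$ and $\eta=s(v-c\xi)$. The constraint is now $|\eta|^2=|\xi|^2+3$, and
$$\xi'=-\frac{im}{2}\Big(c\xi+\frac{\eta}{s}\Big),\qquad \eta'=\frac{im}{2}\Big(c\eta+\frac{\xi}{s}\Big),\qquad m'=\frac2s\,{\rm Im}\,\bar\xi\eta.\tag{2.5}$$
A rotation of the frame about its first axis multiplies $\xi$ and $\eta$ by a common phase. The invariants are $m$ and
$$X+iY=Re^{i\theta}=4\bar\xi\eta,\qquad Z=2(|\xi|^2+|\eta|^2).$$
Since $4|\xi|^2=m^2-4/h$, they satisfy
$$Z=Z(m)=m^2-\frac4h+6\ \ge 6,\qquad R=R(m)=\sqrt{Z^2-36}.\tag{2.6}$$

These relations define a surface $\Gamma$ in $(X,Y,m)$ space that does not depend on time. For VI$_h$ it is a cylinder. For VII$_h$ we orient the frame so that $m\ge m_*=2/\sqrt h$, and $\Gamma$ is a smooth plane. For IV it is the cone $m>m_*=0$, whose missing apex is type V.

From (2.5) we find
$$X'=-cmY,\qquad Y'=m\Big(cX+\frac Zs\Big),\qquad m'=\frac{Y}{2s}.\tag{2.7}$$
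Now give $\Gamma$ the bracket $\{\theta,m\}=1$, that is,
$$\{X,m\}=-Y,\qquad \{Y,m\}=X,\qquad \{X,Y\}=-2mZ.\tag{2.8}$$
It is smooth and nondegenerate on all of $\Gamma$, including the point $m=m_*$ in type VII$_h$. By inspection, (2.7) are Hamilton's equations for
$$\mathcal H=\frac12\Big(cZ+\frac Xs\Big)=\frac{3(H-\sigma_+)}{a}.\tag{2.9}$$

Conversely, a point of $\Gamma$ fixes $(\xi,\eta)$ up to their common phase. Given a solution of (2.7), the linear equations (2.5) determine $\xi$ and $\eta$, and the scale follows from $(\ln a)'=(c-\mathcal H)/4$. All the variables in (2.1) are then known. We have shown the following.

*Up to a constant rescaling of the metric, the non-exceptional vacuum solutions of types IV, VI$_h$ and VII$_h$ other than the plane waves are exactly the extremals of*
$$I=\int\Big[m\,d\theta-\frac{Z(m)\cosh\tau+R(m)\cos\theta}{2\sinh\tau}\,d\tau\Big].\tag{2.10}$$

In type VII$_h$ one may replace $m\,d\theta$ by $(m-m_*)d\theta$ to make the integrand regular at $m_*$.

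We will need one estimate. Write
$$\mathcal H=\tfrac14\big[(Z+X)\coth\tfrac\tau2+(Z-X)\tanh\tfrac\tau2\big].\tag{2.11}$$
Because $Z\pm X\ge0$, we have $|\partial_\tau\mathcal H|\le\mathcal H/s$ and $Z\tanh\frac\tau2\le2\mathcal H\le Z\coth\frac\tau2$. Along a solution $\mathcal H'=\partial_\tau\mathcal H$, and $\int_{\tau_*}^\infty d\tau/s=\ln\coth\frac{\tau_*}2$. Hence
$$Z(\tau_1)\le Z(\tau_0)\coth^3\tfrac{\tau_*}{2}\qquad\text{for all }\tau_0,\tau_1\ge\tau_*>0.\tag{2.12}$$
In particular, every solution exists for $0<\tau<\infty$.

In the canonical variables $m$ and $\theta-m\tau$ the Hamiltonian is $\mathcal H-Z/2$. The resulting equations for $m$ and $(X+iY)e^{-im\tau}$ have right-hand sides that decay exponentially in $\tau$, with all their derivatives, on compact sets. With $1/\tau$ as time they extend smoothly to $1/\tau=0$. By (2.12), the limits
$$m_\infty=\lim_{\tau\to\infty}m,\qquad \theta_\infty=\lim_{\tau\to\infty}(\theta-m\tau)$$
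therefore define a canonical diffeomorphism of $\Gamma$. The constant $m_\infty$ labels the plane wave that the solution approaches.

If we parametrize (2.10), with constraint $C=p_\tau+\mathcal H$ and lapse $\tilde N$, the action in these variables is, up to a total derivative,
$$I=\int\big[m_\infty\,d\theta_\infty+C\,d\tau-\tilde NC\,d\lambda\big].\tag{2.13}$$
This is the frozen form that Ryan and Hojman used for type I.

## 3. Path Integral Quantization of Bianchi Types IV, VI$_h$ and VII$_h$

The action (2.10) is dimensionless, so $\hbar>0$ will be a dimensionless parameter. Since $\theta$ is an angle, $m$ takes equally spaced values. For VI$_h$ we take $m_j=\hbar(j+\delta)$, with $j\in\mathbb Z$ and $\delta$ a fixed real number. For IV and VII$_h$ we take $m_j=m_*+\hbar(j+\frac12)$, with $j\ge0$.

On the space $\ell^2$ with orthonormal basis $|j\rangle$, define $\hat m|j\rangle=m_j|j\rangle$ and
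$$(\hat X\pm i\hat Y)|j\rangle=R\big(m_j\pm\tfrac\hbar2\big)|j\pm1\rangle,\qquad \hat Z|j\rangle=Z_j|j\rangle,\quad Z_j=Z(m_j)+\tfrac{\hbar^2}{4}.\tag{3.1}$$
The half-infinite lattice ends consistently because $R(m_*)=0$. The term $\hbar^2/4$ adds only the function of time $\hbar^2c/8$ to $\mathcal H$, and we include it in $\mathcal H$ from now on.

Since $Z_j$ is the mean of $Z(m_j\pm\hbar/2)$, the brackets (2.8) are represented exactly:
$$[\hat X,\hat m]=-i\hbar\hat Y,\qquad[\hat Y,\hat m]=i\hbar\hat X,\qquad[\hat X,\hat Y]=-2i\hbar\,\hat m\hat Z.$$
This is a cubic algebra of the kind introduced by Higgs$^{14}$. The Heisenberg equations for $\hat{\mathcal H}=\frac12(c\hat Z+\hat X/s)$ are the Einstein equations (2.7), symmetrically ordered. Moreover $R\le Z$, so
$$|\langle\psi,\hat X\psi\rangle|\le\sum_jR\big(m_j+\tfrac\hbar2\big)|\psi_j\psi_{j+1}|\le\sum_jZ_j|\psi_j|^2\equiv\langle Z\rangle.\tag{3.2}$$
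Thus $\hat Z\pm\hat X\ge0$, as in the classical theory.

To define the path integral we integrate $m\,d\theta$ by parts, cut $[\tau_0,\tau_1]$ into $N$ steps of length $\epsilon$, and keep the paths with all $|j_k|\le\Lambda$:
$$U^{\Lambda,N}_{lj}=\sum_{j_1,\dots,j_{N-1}}\int\prod_{k=1}^N\frac{d\theta_k}{2\pi}\exp\Big\{-\frac i\hbar\sum_{k=1}^N\big[\theta_k(m_{j_k}-m_{j_{k-1}})+\epsilon\,\mathcal H(\bar m_k,\theta_k,\tau_0+k\epsilon)\big]\Big\}.\tag{3.3}$$
Here $j_0=j$, $j_N=l$ and $\bar m_k=\frac12(m_{j_k}+m_{j_{k-1}})$.

*As $N\to\infty$ and then $\Lambda\to\infty$, the path integral (3.3) converges strongly to a unitary propagator $U(\tau_1,\tau_0)$ for the equation*
$$i\hbar\,\partial_\tau\psi=\hat{\mathcal H}\psi.\tag{3.4}$$

The proof is a Galerkin argument. One step of (3.3) is the finite matrix $1-i\epsilon\hat{\mathcal H}^\Lambda/\hbar+O(\epsilon^2)$, where $\hat{\mathcal H}^\Lambda$ is $\hat{\mathcal H}$ truncated to $|j|\le\Lambda$. The first limit is therefore the unitary propagator $U^\Lambda$ of $\hat{\mathcal H}^\Lambda$. Truncation preserves $\hat Z\pm\hat X\ge0$, so the derivation of (2.12) applies to expectation values. It follows that $\langle Z\rangle$ obeys (2.12) for every $\Lambda$.

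Take initial data in the dense subspace $\mathcal D$ where $\langle Z\rangle<\infty$. The sets $\langle Z\rangle\le{\rm const}$ are compact in $\ell^2$, and each component of $U^\Lambda\psi$ has a derivative bounded uniformly in $\Lambda$. By the Arzelà–Ascoli theorem, every sequence of cutoffs has a subsequence along which $U^\Lambda\psi$ converges in norm, locally uniformly in $\tau$. The limit solves (3.4) componentwise and obeys (2.12).

Now consider any componentwise solution with locally bounded $\langle Z\rangle$. The rate of change of $\sum_{|j|\le J}|\psi_j|^2$ is at most
$$f_J=\frac{1}{2\hbar s}\sum R\big(m_j+\tfrac\hbar2\big)|\psi_j\psi_{j+1}|$$
in absolute value, the sum being over the one or two links that leave the range $|j|\le J$. By (3.2), $\sum_Jf_J\le\langle Z\rangle/2\hbar s$. Hence $\int f_J\,d\tau\to0$ on compact time intervals, and the norm is conserved.

By linearity such solutions are unique, so the whole family $U^\Lambda\psi$ converges. The limit maps $\mathcal D$ isometrically into itself and is inverted by evolving backward. It thus extends to a unitary operator. Since $\|U^\Lambda\|\le1$, the convergence extends to all of $\ell^2$, which completes the proof.

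In the frozen variables of (2.13) the reduced Hamiltonian vanishes, and (3.3) gives $\delta_{lj}$ for every $N$. This is the counterpart of the propagator of Ryan and Hojman, and the wave function is an arbitrary constant sequence $\Psi_j$. We now construct the kernel that connects the two descriptions.

Put $x=e^{-\tau}$. Then
$$2\hat{\mathcal H}=\frac12\Big[\frac{1+x}{1-x}(\hat Z+\hat X)+\frac{1-x}{1+x}(\hat Z-\hat X)\Big]=\hat Z+2\sum_{p\ge1}x^pB_p,\tag{3.5}$$
where $B_p=\hat X$ for odd $p$ and $B_p=\hat Z$ for even $p$. We look for solutions of (3.4) of the form
$$K(\tau)|j\rangle=e^{-iZ_j\tau/2\hbar}\sum_{n\ge0}e^{-n\tau}\phi_n,\qquad\phi_0=|j\rangle.\tag{3.6}$$
Comparing powers of $x$ gives
$$\phi_n=G_n\sum_{p=1}^nB_p\phi_{n-p},\qquad G_n=2(Z_j-\hat Z-2i\hbar n)^{-1}.$$
No denominator vanishes, because the $Z_l$ are real. Iterating,
$$\phi_n=\sum_{0<n_1<\dots<n_q=n}G_{n_q}B_{n_q-n_{q-1}}\cdots G_{n_1}B_{n_1}|j\rangle.\tag{3.7}$$
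This is a finite sum over lattice paths, and it has components only for $|l-j|\le n$.

*The series (3.6) converges for every $\tau>0$, with*
$$\sum_{n\ge0}e^{-2n\tau}\|\phi_n\|^2\le\big(\coth\tfrac\tau2\big)^{Z_j/\hbar}.\tag{3.8}$$
*The kernel $K(\tau)$ is unitary, and*
$$U(\tau_1,\tau_0)=K(\tau_1)K(\tau_0)^\dagger.\tag{3.9}$$

The matrix elements of the $B_p$ grow quadratically along the lattice, so we will not estimate (3.7) term by term. Instead let $x$ be complex and put $\phi(x)=\sum_{n\le M}x^n\phi_n$. The vector
$$(Z_j-2i\hbar x\partial_x-2\hat{\mathcal H})\phi$$
lies in a fixed finite-dimensional space, is holomorphic for $|x|<1$, and contains only powers of $x$ higher than $M$. Its inner product with $\phi(x)$ therefore averages to zero on any circle $|x|=r<1$. With $S(r)=\sum_{n\le M}r^{2n}\|\phi_n\|^2$, this says
$$Z_jS-i\hbar r\frac{dS}{dr}=\frac1{2\pi}\int_0^{2\pi}\langle\phi,2\hat{\mathcal H}\phi\rangle\Big|_{x=re^{i\alpha}}d\alpha.\tag{3.10}$$

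On this circle both coefficients $(1\pm x)/(1\mp x)$ in (3.5) lie in the convex sector
$$|{\rm Im}\,\zeta|\le\frac{2r}{1-r^2}\,{\rm Re}\,\zeta.$$
Since $\hat Z\pm\hat X\ge0$, so does the right side of (3.10). Hence $\hbar\,dS/dr\le2Z_jS/(1-r^2)$. Integrating from $S(0)=1$ and letting $M\to\infty$ gives (3.8).

Because $\|\hat Z\phi_n\|=O(n^2)\|\phi_n\|$, the sum (3.6) solves (3.4) with locally bounded $\langle Z\rangle$, and so is propagated by $U$. The inner products of the vectors $K(\tau)|j\rangle$ are then constant. Letting $\tau\to\infty$ shows that these vectors are orthonormal.

To see that they are complete, let $\chi(\tau)$ be a solution with data in $\mathcal D$. Its constant inner product with $K(\tau)|j\rangle$ has modulus $\lim_{\tau\to\infty}|\chi_j(\tau)|$. By (2.12), $\sum_{|j|>J}|\chi_j(\tau)|^2\to0$ as $J\to\infty$, uniformly for $\tau\ge\tau_*$. The squared moduli therefore add up to $\|\chi\|^2$. This is Parseval's identity on a dense set, so $K$ is unitary and (3.9) follows.

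Equation (3.9) says that the frozen propagator $\delta_{lj}$, with a kernel attached at each end, equals the path integral in the geometrical variables. It also gives the frozen wave function a meaning. The evolving state is $\psi(\tau)=K(\tau)\Psi$, and $|\Psi_j|^2$ is the probability that the universe ends as the plane wave with $m_\infty=m_j$. For example, in a universe certain to end in the $j$th wave, the probability of finding a neighboring value of $m$ at a late time is
$$|K_{j\pm1,j}|^2=\frac{R(\bar m)^2}{4\hbar^2(1+\bar m^2)}\,e^{-2\tau}+O(e^{-4\tau}),\qquad\bar m=m_j\pm\tfrac\hbar2.$$

## 4. Uniqueness of the Action and the Exceptional Models

Non-standard Hamiltonians are far from unique if they may be built from the solutions themselves, and locally they always exist. The meaningful question is which ones can be written directly in terms of the geometry.

By an action we mean an integral $\int\vartheta$ on the space of states, internal time included, such that the kernel of $d\vartheta$ is exactly the direction of motion. We call it algebraic if the coefficients of $d\vartheta$ are algebraic functions of the frame variables. We require this only on some open set. The action (2.10) is algebraic, since $d\tau=dc/(1-c^2)$ and $d\theta=(X\,dY-Y\,dX)/R^2$.

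To treat all the models together, rotate the frame so that $n_{33}=0$. Then $n_{23}=\beta a$ with $\beta^2=-1/h$. For VII$_h$ the rotation is complex, which is harmless in an algebraic question. In the exceptional model one can take $\beta=3$ and $\sigma_{12}=0$ (Ref. 15). Write
$$k_i=H+\sigma_{ii},\qquad\Theta=k_1+k_2+k_3,\qquad n=\tfrac12n_{22},\qquad y=\sigma_{23},\qquad z=\sigma_{13}.$$
Then $d/dt=D-\Theta\mathcal E$, where $\mathcal E$ is the Euler operator in $(k_i,n,y,z,a)$ and
$$\begin{aligned}
Dk_1&=2n^2-2z^2+2(1+\beta^2)a^2, & Dn&=2k_2n+2\beta ay,\\
Dk_2&=-2n^2+2y^2+2(1+\beta)a^2, & Dy&=(k_3-k_2)y-2(1+\beta)an,\\
Dk_3&=2n^2-2y^2+2z^2+2(1-\beta)a^2, & Dz&=(k_1-k_3)z,\qquad Da=(k_2+k_3)a.
\end{aligned}\tag{4.1}$$
The constraints are
$$C_1\equiv e(k)-n^2-y^2-z^2-(3+\beta^2)a^2=0,\qquad C_2\equiv La-ny=0,\tag{4.2}$$
where
$$e(k)=k_1k_2+k_2k_3+k_3k_1,\qquad L=\tfrac12(k_2+k_3)-k_1+\tfrac\beta2(k_2-k_3).$$

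For $z=0$ these are (2.1) and (2.2), with the rotation terms $-2iy\sigma$ and $-2iy\nu$ added to $\dot\sigma$ and $\dot\nu$. For $\beta=3$ they are the vacuum equations of Hewitt, Horwood and Wainwright$^{15}$, with $(n,y,z)=\sqrt3H(N_-,\Sigma_\times,\Sigma_2)$ and $a=HA$.

Eliminating $a=ny/L$ leaves a complex hypersurface $V$, with the coordinate $z$ omitted in the non-exceptional case. It is irreducible, because its equation gives $n^2$ as a rational function that reduces to the non-square $e(k)$ at $y=z=0$. Everything will follow from two statements about a nonzero algebraic function $\Phi$ on $V$.

*(A) In the non-exceptional models, if $\mathcal E\Phi=0$ and $\dot\Phi=0$, then $\Phi$ is constant.*

*(B) In the exceptional model, if $\dot\Phi=\kappa\Theta\Phi$ with $\kappa$ constant, then $\kappa=0$ and $\Phi$ is constant.*

It is enough to treat rational $\Phi$. Indeed, all the conjugates of an algebraic $\Phi$ satisfy the same equations. Their $i$th elementary symmetric function is rational and satisfies them with $i\kappa$ in place of $\kappa$, and the last of these functions is nonzero.

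In (B) it is also enough to treat homogeneous $\Phi$. The equation is invariant under scaling, so the lowest homogeneous part of $\Phi$ satisfies it. Once that part is known to be constant and $\kappa=0$, we subtract it. A nonzero remainder would have a lowest part of positive degree, which is excluded.

So let $\Phi$ be rational and homogeneous of degree $d$. Then
$$D\Phi=\gamma\Theta\Phi,\qquad\gamma=\kappa+d,\tag{4.3}$$
with $\kappa=d=0$ in case (A).

We first study $\Phi$ near the Kasner cone $\mathcal K$, given by $n=y=z=0$ and $e(k)=0$. This step is a form of Poincaré's resonance argument, which is familiar from work on analytic integrals of Bianchi models$^{16}$. At a generic point of $\mathcal K$ the hypersurface is smooth, with coordinates $k_2,k_3,n,y,z$. The rational functions regular there form a regular local ring $\mathcal O$, which has unique factorization. Its elements expand as power series in $n,y,z$ with coefficients rational in $k_2,k_3$.

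Write $\Phi$ as a quotient of coprime elements of $\mathcal O$. By (4.3), each of them satisfies an equation $DF=\lambda F$ with $\lambda\in\mathcal O$. Since $a=ny/L$, the derivatives $Dn$, $Dy$, $Dz$ are divisible by $n$, $y$, $z$ respectively, and the $Dk_i$ vanish on $\mathcal K$. Let $n^{j_1}y^{j_2}z^{j_3}$ be a monomial of $F$ that is not divisible by any other monomial of $F$. Comparing its coefficients in $DF=\lambda F$ gives
$$2j_1k_2+j_2(k_3-k_2)+j_3(k_1-k_3)=\lambda|_{\mathcal K}.\tag{4.4}$$

The three linear forms on the left are independent on $\mathcal K$, so there is only one such monomial. Thus $F$ is a monomial times a unit of $\mathcal O$. The same holds for $\Phi$, with integer exponents obeying (4.4) for $\lambda=\gamma\Theta$. Solving for the exponents,
$$\Phi=(n^3y^4z^2)^pW,\qquad\gamma=2p,\tag{4.5}$$
where $p$ is an integer and $W$ is a unit. In case (A), $p=0$.

Next we follow $W$ along the three known families of transitions between Kasner states$^{15}$. If only one of $n,y,z$ is nonzero, then $a=0$ and the square of that variable equals $e(k)$. Under $D$ the vector $k$ moves on a straight line, with direction $(1,-1,1)$, $(0,1,-1)$ or $(-1,0,1)$ respectively. A generic orbit thus lies on a conic that meets $\mathcal K$ twice. For $n$ the two points are related by
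$$\rho(k_1,k_2,k_3)=(k_1+2k_2,\,-k_2,\,k_3+2k_2).$$
For $y$ they are related by $k_2\leftrightarrow k_3$, and for $z$ by $k_1\leftrightarrow k_3$.

In case (A), $W$ is constant on these conics. In case (B), Eqs. (4.1) and (4.5) give
$$D\ln W=-p\,\frac{18y^2-32n^2}{L},\qquad DL=6y^2-8n^2.$$
Hence $WL^{3p}$ is constant on the $y$ and $z$ conics, and $WL^{4p}$ on the $n$ conics. In both cases, let $g$ be the restriction of $WL^{3p}$ to $\mathcal K$. Then $g$ is invariant under $k_2\leftrightarrow k_3$, and $gL^p$ is invariant under $\rho$. In case (B), $g$ is invariant under all permutations.

We can now show that $p=0$ in case (B) too. Regard $\mathcal K$ as a projective conic, and let $o(Q)$ be the order of $g$ at a point $Q$. It is nonzero at only finitely many points. The form $L=2k_2-k_1-k_3$ has a simple zero at $P=(1+\sqrt3,\,1,\,1-\sqrt3)$, and does not vanish at $\rho P=(3+\sqrt3,\,-1,\,3-\sqrt3)$. The invariance of $gL^p$ therefore gives
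$$o(\rho P)=o(P)+p.\tag{4.6}$$

Use the Kasner parameter$^{17}$ $u>1$, and put $Q(u)=(-u,\,u(1+u),\,1+u)$. Up to permutation and scale, $P$ is $Q(1+\sqrt3)$ and $\rho P$ is $Q(2+\sqrt3)$. In the same sense
$$\rho Q(u)=\big(u(1+2u),\,-u(1+u),\,(1+u)(1+2u)\big)$$
is $Q(1+1/u)$. Since $L>0$ at $Q(u)$ and $L<0$ at $\rho Q(u)$, the factor $L^p$ contributes no order at either point, and
$$o(Q(u))=o(Q(1+1/u)).$$
The map $u\mapsto1+1/u$ is one-to-one and its iterates converge to the golden ratio, so every other $u>1$ has an infinite orbit. It follows that $o(P)=o(\rho P)=0$, and (4.6) gives $p=0$.

In both cases, then, $g$ is invariant under $k_2\leftrightarrow k_3$ followed by $\rho$. In the rational coordinate $w=(k_2-k_3)/(k_2+k_3)$ on the conic, this map is $w\mapsto w-2$. In case (A), $g$ is a periodic rational function of $w$, and so is constant. In case (B), $g$ can have a zero or pole only at $w=\infty$, which is the point $(1,0,0)$. Permutation symmetry excludes this point as well, so $g$ has degree $d=0$ and is constant, and $\kappa=\gamma-d=0$.

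Finally, $\Phi-g$ satisfies (4.3) with $\gamma=0$ and vanishes on $\mathcal K$. If it were nonzero it would be a unit by (4.5), which is impossible. This proves (A) and (B).

Consider now any algebraic action on the three-dimensional state space of Sec. 2. Its two-form has the same kernel as $\omega=dm\wedge d\theta-d\mathcal H\wedge d\tau$, so it equals $\Phi\omega$ with $\Phi$ algebraic and scale invariant. It is closed only if $\dot\Phi=0$, and (A) applies.

*The action (2.10) is the only algebraic action for the scale-free non-exceptional models, up to a constant factor and the integral of a closed one-form.*

These two freedoms appear in Sec. 3 as $\hbar$ and $\delta$.

For the exceptional model $V$ has dimension five and the space of solutions has dimension four, as in types VIII and IX. Here the scale must be kept, and counting does not forbid an action. Define a volume form $\mu$ on $V$ by requiring $dC_1\wedge dC_2\wedge\mu$ to be the coordinate volume in the seven variables. From (4.1),
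$$DC_1=-4aC_2,\qquad DC_2=(k_2+k_3)C_2,\qquad{\rm div}\,D=k_1+2k_2+k_3.$$
The Lie derivative of $\mu$ along $D$ is thus $(k_1+k_2)\mu$. Since $D(az)=(k_1+k_2)az$, the form $\mu_0=\mu/(az)$ is invariant under $D$.

Both $\mu_0$ and $\Theta$ are homogeneous of degree one, so the Lie derivative of $\mu_0$ along $d/dt$ is $-2\Theta\mu_0$. A measure $\Phi\mu_0$ is therefore conserved exactly when $\dot\Phi=2\Theta\Phi$. By (B) this equation has no nonzero algebraic solution.

If an algebraic action existed, $d\vartheta\wedge d\vartheta$ would be the contraction of $d/dt$ with a nonzero algebraic volume form. That form would be conserved, because $d\vartheta\wedge d\vartheta$ is closed. We conclude the following.

*The exceptional vacuum VI$_{-1/9}$ model has no algebraic Liouville measure, no algebraic action, and no nonconstant algebraic constant of motion.*

The last statement also excludes a time-independent algebraic Hamiltonian for this model, whatever Poisson bracket is used.

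These results have limits that should be kept in mind. The obstruction does not apply to actions with transcendental coefficients or auxiliary variables, nor to special subfamilies such as $n^a{}_a=0$. In the other models we have quantized the scale-free geometry, and the uniqueness of the classical action does not fix $\hbar$, the factor ordering, or the choice of internal time. The kernel (3.6) is valid for all $\tau>0$, but we have not found its asymptotic form as $\tau\to0$, which would relate the final plane wave directly to the Kasner exponents at the singularity.
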